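# Normalized double Grothendieck polynomials are volume polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillo, Cid-Ruiz, Mohammadi and Montaño proved that the support of a double Schubert polynomial is a discrete polymatroid. We prove that the normalization of every homogenized double Grothendieck polynomial is a realizable volume polynomial, and hence Lorentzian, in all its variables jointly. The lowest-degree case proves the conjecture of Huh, Matherne, Mészáros and St. Dizier on double Schubert polynomials. We also identify the reciprocal of a double Grothendieck polynomial with the multidegree of an explicit irreducible variety, and deduce inequalities that cut out its support.

## 1. Introduction

### 1.1. Definitions

Put $x\oplus y=x+y+\beta xy$. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and set
$$\partial_i h=\frac{h-s_ih}{x_i-x_{i+1}},\qquad \pi_i h=\partial_i\big((1+\beta x_{i+1})h\big).$$
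The *double Grothendieck polynomials* $\mathfrak G_w(x;y)\in\mathbb Z[\beta][x_1,\dots,x_n,y_1,\dots,y_n]$, for $w\in S_n$, are determined by
$$\mathfrak G_{w_0}=\prod_{i+j\le n}(x_i\oplus y_j),\qquad \mathfrak G_{ws_i}=\pi_i\mathfrak G_w\quad\text{if }w(i)>w(i+1).$$
They are due to Lascoux and Schützenberger, and the parameter $\beta$ is due to Fomin and Kirillov [FK]. The usual sign convention is $\beta=-1$. At $\beta=0$ one obtains the double Schubert polynomial $\mathfrak S_w(x,-y)$. If $\beta$ is given degree $-1$, then $\mathfrak G_w$ is homogeneous of degree $\ell(w)$.

The *normalization* operator $\mathrm N$ sends a monomial $u^\nu$ to $u^\nu/\nu!$. A homogeneous polynomial of degree $e$ with nonnegative coefficients is *Lorentzian* if its support is M-convex (a discrete polymatroid in the terminology of [CCMM]) and the Hessian of each partial derivative of order $e-2$ has at most one positive eigenvalue [BH, Theorem 2.25].

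A *realizable volume polynomial* over a field $\Bbbk$ is a nonnegative rational multiple of $\int_X(\sum_i u_iD_i)^{\dim X}$, where $X$ is an integral projective $\Bbbk$-variety and the $D_i$ are semiample Cartier divisors. We use two known facts.

* **(V1)** Realizable volume polynomials over $\mathbb C$ are Lorentzian [BH, Theorem 4.6].
* **(V2)** Partial derivatives of realizable volume polynomials over $\Bbbk$ are realizable volume polynomials over $\Bbbk$ [GHMSW, Theorem 1.3 and Remark 1.14].

### 1.2. Previous results

1. Fink, Mészáros and St. Dizier [FMS] proved that single Schubert polynomials have M-convex support, and gave its defining inequalities. Castillo, Cid-Ruiz, Mohammadi and Montaño [CCMM, Theorem A] proved M-convexity for double Schubert polynomials. Both results settled conjectures of Monical, Tokcan and Yong [MTY].
2. Cid-Ruiz, Li and Matherne [CLM] proved that $\mathfrak S_w(x,-y)$ is a covolume polynomial. This gives the Lorentzian property for its normalized *reciprocal*.
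3. Nguyen-Dang and Wang [NW, Theorem 1.1] proved that normalized homogenized *single* Grothendieck polynomials (the case $y=0$) are realizable volume polynomials. They also treated key and Lascoux polynomials.
4. Using [NW], Cid-Ruiz [CR] proved that homogenized *double* Grothendieck polynomials have M-convex *support*.

Huh, Matherne, Mészáros and St. Dizier conjectured that $\mathrm N(\mathfrak S_w(x,-y))$ is Lorentzian [HMMS, after Conjecture 15]. This assertion is explicitly left aside in [NW, §1.1], and to my knowledge it has remained open.

The conjecture cannot follow merely from $\mathfrak S_w(x,-y)$ being the multidegree of a Cohen–Macaulay prime ideal in a positive grading. For example, take the $2\times3$ matrices of rank at most one, with rows of degrees $u_1$ and $u_2+u_3$. Their multidegree is $u_1^2+u_1(u_2+u_3)+(u_2+u_3)^2$. The Hessian of its normalization has trace $3$ and determinant $-1$, so it has two positive eigenvalues.

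### 1.3. New results

The Rothe diagram $D(w)=\{(i,j): j<w(i),\ i<w^{-1}(j)\}$ has $\ell(w)$ cells. Let $\mu=\{(i,j):j\le\mu_i\}$ be a Young diagram contained in $D(w)$, possibly empty. Put $d=\ell(w)-|\mu|$ and
$$\mathfrak G_{w,\mu}=\frac{\mathfrak G_w}{\prod_{(i,j)\in\mu}(x_i\oplus y_j)}=\sum_{\alpha,\gamma}g(\alpha,\gamma)\,\beta^{|\alpha|+|\gamma|-d}x^\alpha y^\gamma .$$
This quotient is a polynomial, as Section 3 will confirm. Let $m$ be its degree in $\beta$, and define the homogeneous polynomial
$$H_{w,\mu}(x,y,z)=\sum_{\alpha,\gamma}g(\alpha,\gamma)\,x^\alpha y^\gamma z^{d+m-|\alpha|-|\gamma|}.$$

**Theorem A.** *For every $w\in S_n$ and every Young diagram $\mu\subseteq D(w)$, the polynomial $\mathrm N(H_{w,\mu})$ is a realizable volume polynomial over every field. In particular, it is Lorentzian.*

**Corollary 1.**

1. *The normalization of the coefficient of each power of $\beta$ in $\mathfrak G_{w,\mu}$ is a realizable volume polynomial. In particular, $\mathrm N(\mathfrak S_w(x,-y))$ is Lorentzian.*
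2. *For all $\nu\in\mathbb Z^{2n}$ and all standard basis vectors $\varepsilon,\varepsilon'$ of $\mathbb Z^{2n}$,*
$$g(\nu)^2\ge g(\nu+\varepsilon)\,g(\nu-\varepsilon),\qquad g(\nu)^2\ge g(\nu+\varepsilon-\varepsilon')\,g(\nu-\varepsilon+\varepsilon').$$

For $\mu=\varnothing$, the support condition in Theorem A recovers the main theorems of [CCMM] and [CR], and setting $y=0$ recovers the Grothendieck case of [NW]. None of these results is used in the proof. Nonempty $\mu$ covers, after the sign change $y\mapsto-y$, the double quiver polynomials of Knutson, Miller and Shimozono [KMS], which are defined as ratios of this form.

Our second result realizes the whole inhomogeneous polynomial $\mathfrak G_w$ through one multidegree. Define three spaces of complex $n\times n$ matrices:
$$\begin{aligned}
\mathcal M&=\{M: M_{kl}=0\text{ unless }k<l\text{ and }w(k)>w(l)\},\\
\mathcal U&=\{U: U_{ik}=0\text{ unless }k\ge i\},\\
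\mathcal V&=\{V: V_{kj}=0\text{ unless }w(k)\ge j\}.
\end{aligned}$$
Grade the coordinates $(U,U',V,V')$ of $\mathbb A=\mathcal U\times\mathcal U\times\mathcal V\times\mathcal V$ by
$$\deg U_{ik}=x_i+\beta,\qquad \deg U'_{ik}=x_i,\qquad \deg V_{kj}=y_j+\beta,\qquad \deg V'_{kj}=y_j.$$
Consider the irreducible variety
$$Z_w=\overline{\{(U,\,UM,\,V,\,MV): U\in\mathcal U,\ V\in\mathcal V,\ M\in\mathcal M\}}\subseteq\mathbb A .$$

**Theorem B.** *Let $\delta=(n,n-1,\dots,1)$. The multidegree of $Z_w$ is*
$$\mathcal C(Z_w)=x^\delta y^\delta\,\mathfrak G_w(x_1^{-1},\dots,x_n^{-1};y_1^{-1},\dots,y_n^{-1}).$$

For $I,J\subseteq[n]$, define a map on $\mathcal U\times\mathcal V\times\mathcal M$ by
$$\varphi_{I,J}(U,V,M)=\big(\text{rows $I$ of }UM,\ \text{columns $J$ of }MV\big).$$
Let $\sigma(I,J)$ be the dimension of its image, or equivalently the generic rank of its Jacobian. Let $\rho(I,J)$ be the rank of the linear map $M\mapsto\varphi_{I,J}(U,V,M)$ for generic $U,V$.

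**Theorem C.** *The monomial $x^\alpha y^\gamma$ occurs in $\mathfrak G_w$ if and only if, for all $I,J\subseteq[n]$,*
$$\ell(w)-\rho([n]\setminus I,[n]\setminus J)\ \le\ \sum_{i\in I}\alpha_i+\sum_{j\in J}\gamma_j\ \le\ \sigma(I,J).$$
*Each of these bounds is attained.*

For double Schubert polynomials, [CCMM, Theorem 4.4] gives inequalities in terms of elimination ideals. Theorem C covers all degrees of $\mathfrak G_w$, and its bounds are ranks of explicit matrices.

**Method.** We write the coefficients of $\mathfrak G_{w,\mu}$ as Chern numbers of globally generated bundles. The general strategy of passing from such bundles to Lorentzian polynomials follows [HMMS] and [NW]. The new ingredient is the variety that carries the bundles. Like a Bott–Samelson variety in Magyar's description [Ma], it is a tower of $\mathbb P^1$-bundles parametrizing configurations of subspaces. The tower in [NW] has $\binom n2-\ell(w)$ steps. Ours has $\ell(w)$ steps, one for each cell of $D(w)$, and treats the two alphabets symmetrically.

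## 2. A tower attached to the Rothe diagram

Let $B$ be a smooth integral projective variety over a field $\Bbbk$, and let $L$ be a line bundle on $B$. In Chow rings, $\beta$ stands for $c_1(L)$. Projective bundles parametrize lines, and pullbacks are omitted from the notation.

For $1\le i,j\le n+1$, set
$$\Lambda_{ij}=\{k\in[n]:k\ge i,\ w(k)\ge j\},\qquad r_{ij}=|\Lambda_{ij}|,\qquad W_{ij}=\bigoplus_{k\in\Lambda_{ij}}(\mathcal O e_k\oplus Lf_k).$$
The symbols $e_k,f_k$ label the summands. There are inclusions $W_{i,j+1}\subseteq W_{ij}$, and projections $p:W_{ij}\to W_{i+1,j}$ that kill the summands with $k=i$. These maps commute.

We construct subbundles $K_{ij}\subseteq W_{ij}$ of rank $r_{ij}$ such that
$$K_{i,j+1}\subseteq K_{ij}\subseteq F_{ij}:=p^{-1}(K_{i+1,j})\qquad(1\le i,j\le n).\tag{1}$$
If $i$ or $j$ equals $n+1$, then $K_{ij}=W_{ij}=0$. Starting from the variety $B$, process the cells of $[n]^2$ in any order in which $(i,j)$ comes after $(i+1,j)$ and $(i,j+1)$.

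When we reach $(i,j)$, we already have $p(K_{i,j+1})\subseteq K_{i+1,j+1}\subseteq K_{i+1,j}$. Thus $K_{i,j+1}$ is a subbundle of $F_{ij}$. Their ranks are
$$\operatorname{rk}K_{i,j+1}=r_{ij}-[\,w^{-1}(j)\ge i\,],\qquad \operatorname{rk}F_{ij}=r_{ij}+[\,w(i)\ge j\,],$$
where a bracket is $1$ if its condition holds and $0$ otherwise. There are four cases.

* **(a)** If $w(i)<j$, then $W_{ij}=W_{i+1,j}$, and (1) forces $K_{ij}=K_{i+1,j}$.
* **(b)** If $w^{-1}(j)<i$, then $W_{ij}=W_{i,j+1}$, and (1) forces $K_{ij}=K_{i,j+1}$. When (a) also applies, the two prescriptions agree by comparison of ranks.
* **(c)** If $w(i)=j$, then $W_{ij}=W_{i,j+1}\oplus\mathcal Oe_i\oplus Lf_i$. We set $K_{ij}=K_{i,j+1}\oplus Lf_i$, which satisfies (1).
* **(d)** If $(i,j)\in D(w)$, then $E_{ij}=F_{ij}/K_{i,j+1}$ has rank two. We replace the current variety by $\mathbb P(E_{ij})$ and let $K_{ij}/K_{i,j+1}$ be the tautological line.

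For a Young diagram $\mu\subseteq D(w)$, let $q:Y_{w,\mu}\to B$ be the result of processing all cells outside $\mu$. It parametrizes the families $(K_{ij})_{(i,j)\notin\mu}$ that satisfy (1) and rule (c), so it does not depend on the order. It is a tower of $d=\ell(w)-|\mu|$ projective line bundles. Hence it is smooth, integral and projective. We write $Y_w=Y_{w,\varnothing}$.

Define bundles of rank $r_{ij}$ by
$$Q_{ij}=W_{ij}/K_{ij},\qquad R_{ij}=K_{ij}^\vee\otimes L.$$
They are quotients of $W_{ij}$ and $W_{ij}^\vee\otimes L$, each of which is isomorphic to $(\mathcal O\oplus L)^{\oplus r_{ij}}$. Therefore **$Q_{ij}$ and $R_{ij}$ are globally generated whenever $L$ is.** By (1), the map $p$ induces surjections $Q_{ij}\to Q_{i+1,j}$.

## 3. The Chern class formula

Write $c_t(E)=\sum_kc_k(E)t^k$, and let $\mu'$ be the partition conjugate to $\mu$.

**Theorem 2.** *The quotient $\mathfrak G_{w,\mu}$ lies in $\mathbb Z[\beta,x,y]$, and in $A^*(B)[x,y]$ we have*
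$$\mathfrak G_{w,\mu}=q_*\Big(\prod_{i=1}^n c_{x_i}(R_{i,\mu_i+1})\prod_{j=1}^n c_{y_j}(Q_{\mu'_j+1,j})\Big).\tag{2}$$

For a bundle $E$ with Chern roots $\theta_1,\dots,\theta_r$, put
$$\kappa_x(E)=\prod_{k=1}^r\frac{1+\beta x}{1+(\beta-\theta_k)x}.$$
This is a polynomial in $x$, because Chow classes of positive degree are nilpotent. It is multiplicative in short exact sequences, with $\kappa_x(\mathcal O)=1$ and $\kappa_x(L)=1+\beta x$. The exact sequence $0\to Q_{ij}^\vee\otimes L\to W_{ij}^\vee\otimes L\to R_{ij}\to0$ gives
$$c_x(R_{ij})=\kappa_x(Q_{ij}).\tag{3}$$

The next two lemmas both follow from the identity
$$\frac{h(t_1)-h(t_2)}{t_1-t_2}=\frac{a_1b_0-a_0b_1}{(b_1t_1+b_0)(b_1t_2+b_0)}\qquad\text{for }h(t)=\frac{a_1t+a_0}{b_1t+b_0}.\tag{4}$$

**Lemma 3.** *Let $(i,j)\in D(w)$, and let $\tau$ be the projection of the bundle $\mathbb P(E_{ij})$ in step (d). Then*
$$\tau_*\big(\kappa_x(Q_{ij})\,c_y(Q_{ij})\big)=(x\oplus y)\,\kappa_x(Q_{i,j+1})\,c_y(Q_{i+1,j}).$$

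*Proof.* The kernel of $Q_{ij}\to Q_{i+1,j}$ is $F_{ij}/K_{ij}$, the universal quotient line bundle of $E_{ij}$. Let $\theta$ be its first Chern class. Then
$$\kappa_x(Q_{ij})\,c_y(Q_{ij})=\kappa_x(Q_{i+1,j})\,c_y(Q_{i+1,j})\,h(\theta),\qquad h(t)=(1+\beta x)\frac{1+ty}{1+\beta x-tx}.$$
Let $\theta_1,\theta_2$ be the Chern roots of $E_{ij}$. We have $\tau_*1=0$, $\tau_*\theta=1$ and $(\theta-\theta_1)(\theta-\theta_2)=0$. So $\tau_*h(\theta)$ is the divided difference of $h$ at $\theta_1,\theta_2$. By (4),
$$\tau_*h(\theta)=\frac{(1+\beta x)\big(y(1+\beta x)+x\big)}{(1+\beta x-\theta_1x)(1+\beta x-\theta_2x)}=\frac{x\oplus y}{1+\beta x}\,\kappa_x(E_{ij}).$$
Finally, consider the exact sequence
$$0\to E_{ij}\to W_{ij}/K_{i,j+1}\to Q_{i+1,j}\to0.$$
Its middle term is $Q_{i,j+1}\oplus\mathcal O\oplus L$. Hence $\kappa_x(E_{ij})\,\kappa_x(Q_{i+1,j})=(1+\beta x)\,\kappa_x(Q_{i,j+1})$. The lemma now follows from the projection formula. ∎

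**Lemma 4.** *Let $A\to A'$ be a surjection of vector bundles whose kernel is a line bundle. Then*
$$\pi_k\big((x_k\oplus y)\,\kappa_{x_k}(A)\,\kappa_{x_{k+1}}(A')\,c_y(A')\big)=\kappa_{x_k}(A)\,\kappa_{x_{k+1}}(A)\,c_y(A).$$

*Proof.* Let $\Theta$ be the kernel and $\theta=c_1(\Theta)$. The factor $\kappa_{x_k}(A')\kappa_{x_{k+1}}(A')c_y(A')$ is symmetric in $x_k,x_{k+1}$, so multiplication by it commutes with $\pi_k$. For the remaining factor,
$$\pi_k\big((x_k\oplus y)\kappa_{x_k}(\Theta)\big)=(1+\beta x_k)(1+\beta x_{k+1})\,\partial_k\frac{(1+\beta y)x_k+y}{(\beta-\theta)x_k+1}.$$
Since $(1+\beta y)-y(\beta-\theta)=1+\theta y$, identity (4) shows that this equals $\kappa_{x_k}(\Theta)\kappa_{x_{k+1}}(\Theta)c_y(\Theta)$. ∎

*Proof of Theorem 2.* We first treat $\mu=\varnothing$ by induction on $n$. For $n=1$ we have $Y_w=B$ and $Q_{11}=R_{11}=\mathcal O$, so both sides of (2) equal $1$.

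Let $n>1$ and $a=w^{-1}(1)$. Let $v\in S_{n-1}$ be obtained by deleting the entry $1$ from the one-line notation of $w$ and lowering the other entries by one.

**Step 1: a recursion.** We claim that
$$\mathfrak G_w=\pi_a\pi_{a+1}\cdots\pi_{n-1}\Big(\prod_{i<n}(x_i\oplus y_1)\cdot\mathfrak G_v(x_1,\dots,x_{n-1};y_2,\dots,y_n)\Big).\tag{5}$$
For $w=w_0$ this is the definition. The product $\prod_{i<n}(x_i\oplus y_1)$ commutes with $\pi_1,\dots,\pi_{n-2}$, so (5) holds whenever $a=n$. Moving the entry $1$ from position $k+1$ to position $k$ has the effect of applying $\pi_k$. This proves (5) for every $a$.

**Step 2: the columns $j\ge2$.** Build $Y_w$ by processing the columns $j\ge2$ first. In these columns, row $a$ repeats row $a+1$ by rule (a). After deleting row $a$ and relabelling $[n]\setminus\{a\}$ as $[n-1]$, we have exactly the construction of $Y_v$. Thus $q$ factors as
$$Y_w\xrightarrow{\ \eta\ }Y_v\xrightarrow{\ q'\ }B.$$
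Denote the bundles of $Y_v$ by $Q'_{ij}$. For $j\ge2$,
$$Q_{ij}=Q'_{i,j-1}\quad(i\le a),\qquad Q_{ij}=Q'_{i-1,j-1}\quad(i>a).$$
Put $A_i=Q'_{i1}$ for $1\le i\le n$. Then $A_i$ has rank $n-i$, and there are surjections $A_1\to A_2\to\dots\to A_n=0$.

**Step 3: the first column.** Rule (b) gives $Q_{i1}=A_{i-1}$ for $i>a$. Rule (c) gives $Q_{a1}=A_a\oplus\mathcal O$. For $i<a$, the cell $(i,1)$ lies in $D(w)$ and $Q_{i2}=A_i$.

For $1\le k\le n$, define an element of $A^*(Y_v)[x,y_1]$ by
$$\Phi_k=c_{y_1}(A_k)\prod_{i<k}(x_i\oplus y_1)\prod_{i\le k}\kappa_{x_i}(A_i)\prod_{i>k}\kappa_{x_i}(A_{i-1}).$$
Apply Lemma 3 to the cells $(1,1),(2,1),\dots,(a-1,1)$ in this order. The $i$th application replaces $\kappa_{x_i}(Q_{i1})c_{y_1}(Q_{i1})$ by $(x_i\oplus y_1)\kappa_{x_i}(A_i)c_{y_1}(Q_{i+1,1})$. All other factors are pulled back from the base of that step. Therefore
$$\eta_*\Big(c_{y_1}(Q_{11})\prod_{i=1}^n\kappa_{x_i}(Q_{i1})\Big)=\Phi_a.\tag{6}$$
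On the other hand, Lemma 4 for $A_k\to A_{k+1}$ gives $\pi_k\Phi_{k+1}=\Phi_k$. Hence
$$\Phi_a=\pi_a\cdots\pi_{n-1}\Phi_n,\qquad \Phi_n=\prod_{i<n}(x_i\oplus y_1)\,\kappa_{x_i}(Q'_{i1}).\tag{7}$$

Multiply (6) by $\prod_{j\ge2}c_{y_j}(Q'_{1,j-1})$ and apply $q'_*$. By (3), the left side becomes the right side of (2). Both operations commute with every $\pi_k$. So, by (7) and the induction hypothesis, the right side becomes the right side of (5). This proves (2) for $\mu=\varnothing$.

**Step 4: general $\mu$.** Let $\Psi_\mu$ denote the right side of (2). Suppose that $\mu$ is obtained from a Young diagram $\lambda$ by adding the cell $(i,j)$. Then $\lambda_i+1=j$ and $\lambda'_j+1=i$, and $Y_{w,\lambda}$ is the bundle $\mathbb P(E_{ij})$ over $Y_{w,\mu}$. All factors in the integrand of $\Psi_\lambda$ other than $c_{x_i}(R_{ij})$ and $c_{y_j}(Q_{ij})$ are pulled back from $Y_{w,\mu}$. Lemma 3 gives $\Psi_\lambda=(x_i\oplus y_j)\Psi_\mu$. By induction on $|\mu|$,
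$$\mathfrak G_w=\Psi_\mu\prod_{(i,j)\in\mu}(x_i\oplus y_j)\qquad\text{in }A^*(B)[x,y].\tag{8}$$

Take $(B,L)=(\mathbb P^r,\mathcal O(1))$. The polynomial $\Psi_\mu$ has degree at most $2n^2$ in $x,y$, and its coefficients in degree $e$ lie in $A^{e-d}(\mathbb P^r)$. For large $r$, therefore, (8) is an identity in $\mathbb Z[\beta,x,y]$. This shows that $\mathfrak G_{w,\mu}$ is a polynomial.

For arbitrary $B$, each $x_i\oplus y_j$ is a nonzerodivisor in $A^*(B)[x,y]$, because its lowest-degree part $x_i+y_j$ is. Cancelling these factors in (8) proves (2). ∎

## 4. Proof of Theorem A

The following lemma is known; compare [NW, §2]. We include the proof.

**Lemma 5.** *Let $E_1,\dots,E_s$ be globally generated vector bundles on a smooth integral projective $\Bbbk$-variety $Y$, and let $h(u)=\int_Y\prod_ic_{u_i}(E_i)$. Then $\mathrm N(h)$ is a realizable volume polynomial over $\Bbbk$.*

*Proof.* Choose exact sequences $0\to S_i\to\mathcal O^{N_i}\to E_i\to0$ with $\operatorname{rk}S_i=k_i+1\ge1$. The variety
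$$X=\mathbb P(S_1)\times_Y\dots\times_Y\mathbb P(S_s)$$
is integral and projective. Its $i$th hyperplane class $D_i$ is pulled back from $\mathbb P^{N_i-1}$, so it is semiample. The total Segre class of $S_i$ is $c(S_i)^{-1}=c(E_i)$ [Fu, §§3.1–3.2]. For $\nu\in\mathbb N^s$ with $|\nu|=\dim Y$, it follows that
$$\int_X\prod_iD_i^{k_i+\nu_i}=\int_Y\prod_ic_{\nu_i}(E_i).$$
Consequently
$$\mathrm N(h)=\prod_i\Big(\frac{\partial}{\partial u_i}\Big)^{k_i}\ \frac1{(\dim X)!}\int_X\Big(\sum_iu_iD_i\Big)^{\dim X},$$
and (V2) applies. ∎

*Proof of Theorem A.* Take $B=\mathbb P^m$ and $L=\mathcal O(1)$. Then $Y=Y_{w,\mu}$ has dimension $d+m$. The bundle $\mathcal T=\mathcal O^{m+1}/\mathcal O(-1)$ on $\mathbb P^m$ is globally generated, and $c_z(\mathcal T)=\sum_k\beta^kz^k$. Multiplying (2) by $c_z(\mathcal T)$ and integrating over $\mathbb P^m$ replaces $\beta^k$ by $z^{m-k}$ on the left side. Thus
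$$H_{w,\mu}=\int_Y c_z(\mathcal T)\prod_{i=1}^n c_{x_i}(R_{i,\mu_i+1})\prod_{j=1}^n c_{y_j}(Q_{\mu'_j+1,j}).$$
All these bundles are globally generated, so Lemma 5 applies. Taking $\Bbbk=\mathbb C$ and using (V1) gives the Lorentzian property. ∎

*Proof of Corollary 1.* The normalization of the coefficient of $\beta^k$ is $(\partial/\partial z)^{m-k}\,\mathrm N(H_{w,\mu})$ evaluated at $z=0$. Setting a variable to zero preserves realizable volume polynomials, so part 1 follows from (V2).

For part 2, write $H_{w,\mu}=\sum_\xi h_\xi u^\xi$ with $u=(x,y,z)$. The Hessians of the quadratic derivatives of $\mathrm N(H_{w,\mu})$ are the matrices $(h_{\xi+\varepsilon_k+\varepsilon_l})_{k,l}$. They have nonnegative entries and at most one positive eigenvalue. Their principal $2\times2$ minors are therefore nonpositive. The minors involving $z$ give the first inequality, and the other minors give the second. ∎

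## 5. Proof of Theorem B

Work over $\mathbb C$. Let $T$ be the torus whose character lattice has basis $x_1,\dots,x_n,y_1,\dots,y_n,\beta$. Write $\mathbb C_\chi$ for the one-dimensional representation of weight $\chi$, and identify $\chi$ with $c_1^T(\mathbb C_\chi)$. The multidegree of a $T$-stable subvariety of a representation is its equivariant class in $\mathbb Z[x,y,\beta]$.

Let $Y$ be the tower $Y_w$ over a point, with $L=\mathbb C_\beta$. Then $T$ acts on $Y$, and on its bundles, through the character $\beta$. The mixed spaces that define the $\mathbb G_m$-equivariant Chow groups of $Y$ [EG] are the towers $Y_w$ over $(\mathbb P^r,\mathcal O(1))$. Hence (2) also holds with equivariant Chern classes and equivariant integration over $Y$.

**A vector bundle over $Y$.** Identify $\mathbb A$ with the representation
$$\bigoplus_{i=1}^n\big(W_{i1}^\vee\otimes L\otimes\mathbb C_{x_i}\big)\ \oplus\ \bigoplus_{j=1}^n\big(W_{1j}\otimes\mathbb C_{y_j}\big)$$
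as follows. The point $(U,U',V,V')$ corresponds to the functionals $e_k\mapsto U_{ik}$, $f_k\mapsto U'_{ik}$ on $W_{i1}$, together with the vectors $\sum_k(V_{kj}f_k-V'_{kj}e_k)\in W_{1j}$. The weights agree with the grading in §1.3.

Let $\widetilde Z\subseteq Y\times\mathbb A$ be the total space of the subbundle
$$\bigoplus_i\big(Q_{i1}^\vee\otimes L\otimes\mathbb C_{x_i}\big)\ \oplus\ \bigoplus_j\big(K_{1j}\otimes\mathbb C_{y_j}\big).$$
Its equivariant class is the top Chern class of the quotient bundle $\bigoplus_i(R_{i1}\otimes\mathbb C_{x_i})\oplus\bigoplus_j(Q_{1j}\otimes\mathbb C_{y_j})$. We have $\operatorname{rk}R_{i1}=\delta_i$ and $\operatorname{rk}Q_{1j}=\delta_j$. So, by (2), the pushforward of $[\widetilde Z]$ to $\mathbb A$ is
$$\sum_{\alpha,\gamma}x^{\delta-\alpha}y^{\delta-\gamma}\int_Y\prod_ic^T_{\alpha_i}(R_{i1})\prod_jc^T_{\gamma_j}(Q_{1j})=x^\delta y^\delta\,\mathfrak G_w(x^{-1};y^{-1}).$$
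It remains to show that the proper map $\widetilde Z\to\mathbb A$ is birational onto $Z_w$.

**A dense subset of $Y$.** For $M\in\mathcal M$, set
$$K_{ij}(M)=\operatorname{span}\Big\{f_l-\sum_{k\ge i}M_{kl}e_k:\ l\in\Lambda_{ij}\Big\}.$$
If $M_{kl}\ne0$, then $w(k)>w(l)$. So $K_{ij}(M)$ is a subspace of $W_{ij}$ of dimension $r_{ij}$, and it contains $K_{i,j+1}(M)$. The map $p$ sends a generator with $l>i$ to the corresponding generator of $K_{i+1,j}(M)$. The generator with $l=i$, if present, is $f_i$, because $M$ is strictly upper triangular. Hence (1) and rule (c) hold, and we obtain a morphism $\mathcal M\to Y$.

This morphism is injective, since $K_{11}(M)$ determines $M$. Both varieties are irreducible of dimension $\ell(w)$, so its image contains a dense open subset $Y^\circ\subseteq Y$.

**Birationality.** A functional on $W_{i1}$ vanishes on $K_{i1}(M)$ exactly when $U'_{il}=\sum_kU_{ik}M_{kl}$ for all $l$. A vector of $W_{1j}$ lies in $K_{1j}(M)$ exactly when $V'_{kj}=\sum_lM_{kl}V_{lj}$ for all $k$. The fibre of $\widetilde Z$ over the point defined by $M$ is therefore
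$$\{(U,UM,V,MV):U\in\mathcal U,\ V\in\mathcal V\}.$$
Since $\widetilde Z$ is irreducible and the map is proper, its image is $Z_w$. Consider the dense open subset of $\widetilde Z$ that lies over $Y^\circ$ and on which $U$ is invertible. There the map is injective, because $M=U^{-1}U'$. Hence it is birational onto $Z_w$. ∎

## 6. Proof of Theorem C

The next lemma is a variant of the projection criteria in [CCLMZ] and [CCMM, Theorem 4.4].

**Lemma 6.** *Suppose that the degree of each coordinate of an affine space $\mathbb A$ is a nonzero linear form, with nonnegative integer coefficients, in a set of grading variables. Let $Z\subseteq\mathbb A$ be an irreducible multihomogeneous subvariety. For a set $S$ of grading variables, let $\mathrm{pr}_S:\mathbb A\to\mathbb A_S$ be the projection onto the coordinates whose degrees involve only variables in $S$. Then the least total degree in the variables $S$ of a monomial of $\mathcal C(Z)$ is*
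$$\dim\mathbb A_S-\dim\overline{\mathrm{pr}_S(Z)}.$$

*Proof.* Call a set $C$ of coordinates a *basis* if it is a transcendence basis of $\mathbb C(Z)$. Let $\mathbb A^C$ be the subspace on which the coordinates outside $C$ vanish, and let $\chi_C$ be the product of the degrees of those coordinates.

For any monomial order, $\mathcal C(Z)$ is a positive combination of the $\chi_C$ for which $\mathbb A^C$ is a top-dimensional component of the initial scheme of $Z$ [MS, §8.5]. Each such $C$ is a basis. Indeed, $|C|=\dim Z$, and a nonzero element of $I(Z)\cap\mathbb C[C]$ would have an initial monomial that does not vanish on $\mathbb A^C$.

Conversely, let $C$ be a basis. Choose a lexicographic order in which the coordinates outside $C$ are the largest. Since $I(Z)\cap\mathbb C[C]=0$, the initial ideal contains no monomial in the variables $C$. So $\mathbb A^C$ is a top-dimensional component of this initial scheme.

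The $\chi_C$ have nonnegative coefficients. It follows that the support of $\mathcal C(Z)$ is the union of the supports of the $\chi_C$ over all bases $C$. The least $S$-degree of a monomial of $\chi_C$ is the number of coordinates of $\mathbb A_S$ outside $C$. The largest number of coordinates of $\mathbb A_S$ in a basis is $\dim\overline{\mathrm{pr}_S(Z)}$, because every algebraically independent set of coordinates extends to a basis. This proves the lemma. ∎

*Proof of Theorem C.* Write $\alpha(I)=\sum_{i\in I}\alpha_i$. By Theorem B, the monomial $x^\alpha y^\gamma$ occurs in $\mathfrak G_w$ exactly when
$$\xi=(\delta-\alpha,\ \delta-\gamma,\ |\alpha|+|\gamma|-\ell(w))$$
lies in the support $\Sigma$ of $\mathcal C(Z_w)$. We have $\Sigma=(\delta,\delta,m)-\operatorname{supp}H_{w,\varnothing}$, so $\Sigma$ is M-convex by Theorem A.

An M-convex set $\Sigma$ consists of all integer points $\xi$ that have the correct coordinate sum and satisfy $\xi(S)\ge\min_{\zeta\in\Sigma}\zeta(S)$ for every set $S$ of indices [Mu, Chapter 4]. For our $\xi$, the coordinate sum is automatically correct. We compute the minima by Lemma 6. Fix $I,J\subseteq[n]$ and put $\Delta=\delta(I)+\delta(J)$.

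First let $S=\{x_i:i\in I\}\cup\{y_j:j\in J\}$. Then $\mathbb A_S$ records rows $I$ of $U'$ and columns $J$ of $V'$. It has dimension $\Delta$, and the image of $Z_w$ has dimension $\sigma(I,J)$. The inequality is
$$\Delta-\alpha(I)-\gamma(J)\ge\Delta-\sigma(I,J),$$
which is the upper bound in the theorem.

Now add $\beta$ to $S$. Then $\mathbb A_S$ also records rows $I$ of $U$ and columns $J$ of $V$, and has dimension $2\Delta$. For fixed generic values of these $\Delta$ new coordinates, the values of $\varphi_{I,J}$ form a linear space of dimension $\rho(I,J)$. So the image of $Z_w$ has dimension $\Delta+\rho(I,J)$. The inequality is
$$\Delta+\alpha([n]\setminus I)+\gamma([n]\setminus J)-\ell(w)\ge\Delta-\rho(I,J),$$
which is the lower bound for the complementary pair of sets. Lemma 6 computes exact minima, so every bound is attained. ∎

**Example.** For $w=132$, the only free entry of $M$ is $t=M_{23}$. The nonzero entries of $UM$ are $tU_{12}$ and $tU_{22}$, in rows $1$ and $2$. Those of $MV$ are $tV_{31}$ and $tV_{32}$, in columns $1$ and $2$. Thus $\sigma(I,J)=|I\cap\{1,2\}|+|J\cap\{1,2\}|$ and $\rho=\min(1,\sigma)$. By Theorem C, the support consists of the nonconstant squarefree monomials in $x_1,x_2,y_1,y_2$. This agrees with $\mathfrak G_{132}=x_1\oplus x_2\oplus y_1\oplus y_2$.
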